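# Second order asymptotics in quantum hypothesis testing for correlated sources and its critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second order asymptotics of hypothesis testing is studied for correlated quantum sources on the lattice $\mathbb Z^d$. For $d=1$, the Gaussian expansion is proved for every pair of faithful sources with the factorization property. For $d=2$, it is proved when, in addition, the null hypothesis is generated locally from independent inputs. No mixing condition is imposed on the alternative, and no analyticity is assumed. For every $d\ge3$ the expansion is false, even for an i.i.d. null hypothesis and a finitely dependent classical alternative. Applications to fixed-length source coding and intrinsic randomness are given.

## I. Introduction

It is natural to expect that the Gaussian second order term of a memoryless source survives weak correlation. Hayashi [1] reduced the second order rates of fixed-length source coding and intrinsic randomness to the limit law of the logarithm of the likelihood, and he evaluated this law for i.i.d. and Markov sources. He also pointed to quantum hypothesis testing as a difficult next problem. Li [2] and Tomamichel and Hayashi [3] solved its i.i.d. case. In this paper, we ask how far the Gaussian law extends when both hypotheses are correlated and do not commute.

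The difficulty is that the log-likelihood of a hidden source is not a sum of local terms. Classically, it is the free energy of a disordered system, which may have a phase transition even when the source has finite range of dependence. In the quantum case, it is also an operator.

The closest result is that of Datta, Pautrat and Rouzé [4]. They proved the Gaussian expansion under a uniform analyticity condition on the Rényi divergences, which they verified for high-temperature Gibbs states and quasi-free fermions. On a chain, a standard class of correlated sources is defined by the factorization property. For this class, error exponents [5] and finite-length bounds [6] are known, but to our knowledge the second order term is not.

We determine this term for all faithful factorizing pairs on a chain. On the plane, we determine it for every faithful factorizing alternative and every locally generated null hypothesis in the same class. We then show that the latter theorem fails in all higher dimensions. Thus the critical dimension of the Gaussian law is two.

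The reason goes back to Imry and Ma [7] and to Aizenman and Wehr [8]. The coupling of a cube of side $\ell$ to its exterior is at most of order $\ell^{d-1}$. Independent bulk contributions to this coupling would produce unbounded fluctuations on the scale $\ell^{d/2}$, so they must vanish when $d\le2$. Chatterjee [9] used the Aizenman–Wehr theorem to prove a central limit theorem for the random field Ising free energy with arbitrary boundary conditions in $d\le2$. Here we need an argument for general operators, without convexity or monotonicity. It has two steps: a localization of the log-likelihood operator (Lemma 3), and a passage from the operator to its exponential (Lemma 4).

Section II fixes the notation, and Section III states the main results. Section IV relates them to the problems of [1]. Section V treats the chain. The theorems are proved in Section VI.

## II. Notations of information spectrum

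Each site of $\mathbb Z^d$ carries the same finite-dimensional $C^*$-algebra. A *source* $\rho$ is a translation invariant state. It is *classical* if the algebra is commutative. We assume throughout that the density $\rho_A$ on each finite set $A$ is invertible, and we put $K_A^\rho=-\log\rho_A$.

Let $\Lambda=\{1,\dots,L\}^d$ and $N=L^d$. For two sources and $0<\epsilon<1$, define
$$
B_L(\epsilon)=-\log\min\{\operatorname{Tr}\sigma_\Lambda T:\ 0\le T\le 1,\ \operatorname{Tr}\rho_\Lambda(1-T)\le\epsilon\}.
$$
Let $D_L$ and $V_L$ be the mean and the variance of $K^\sigma_\Lambda-K^\rho_\Lambda$ in the state $\rho$. Thus $D_L$ is the relative entropy. The standard normal distribution function is $\Phi$.

Write $\rho_\Lambda=\sum\lambda P_\lambda$ and $\sigma_\Lambda=\sum\mu P'_\mu$ for the spectral decompositions. Following Nussbaum and Szkoła [10], let $X_L$ take the value $\log(\lambda/\mu)$ with probability $\lambda\operatorname{Tr}P_\lambda P'_\mu$. It has mean $D_L$ and variance $V_L$, and
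$$
\mathbb E e^{itX_L}=\operatorname{Tr}\rho_\Lambda e^{itK^\sigma_\Lambda}e^{-itK^\rho_\Lambda}.\tag{1}
$$
The next lemma is essentially contained in [2], [3]. See the Appendix for a proof.

**Lemma 1.** Suppose that, along a subsequence, $v_L\to\infty$ and $(X_L-D_L)/v_L$ converges in law to a distribution function $G$. Then $(B_L(\epsilon)-D_L)/v_L\to G^{-1}(\epsilon)$ along this subsequence, at every continuity point of $G^{-1}$.

Next, we introduce two classes of sources. A *box* is a product of intervals, and $\partial A$ is the edge boundary of $A$.

**Definition 1.** A source is *factorizing* if there is $c_0$ such that
$$
e^{-c_0|\partial Q|}\rho_Q\otimes\rho_A\le\rho_{Q\cup A}\le e^{c_0|\partial Q|}\rho_Q\otimes\rho_A
$$
for every box $Q$ and every finite set $A$ disjoint from $Q$.

For $d=1$, this is the two-sided factorization property of [5]. The class contains the following sources.

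* Classical Gibbs measures of bounded finite-range interactions, at every temperature.
* Gibbs states of finite-range quantum chains [5].
* Faithful images of factorizing sources under sitewise channels. These include hidden Markov fields with classical or quantum outputs.
* Finitely dependent states followed by sitewise noise with a positive definite Choi matrix. Indeed, such noise lies between two multiples of the completely depolarizing channel, and depolarizing a collar of $Q$ decouples $Q$.

Since the logarithm is operator monotone, a factorizing source satisfies
$$
\|K_{Q\cup A}-K_Q-K_A\|\le c_0|\partial Q|,\qquad \|K_A-K_{A\setminus\Gamma}\|\le C|\Gamma|.\tag{2}
$$
The second bound follows from the first by removing one site at a time.

For the second class, place at each site $x$ an *input*. It consists of an i.i.d. classical variable $\zeta_x$ and an independent finite-dimensional quantum system in a faithful state $\tau$. Either part may be trivial. Let $B(y,r)$ be the ball in the supremum norm.

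**Definition 2.** A source is *finitary* if $\rho=\mathbb E\,\tau^{\otimes\mathbb Z^d}\circ\pi_\zeta$, where the $\pi_\zeta$ are unital $*$-homomorphisms into the input algebra and each site $y$ has a random radius $R_y$ with the following properties.

* On $\{R_y\le r\}$, the observables at $y$ are mapped into $B(y,r)$.
* This event, and on it the restriction of $\pi_\zeta$ to $y$, are determined by $\zeta$ on $B(y,r)$.
* $\mathbb P\{R_y>r\}\le Ce^{-cr}$.

Examples are faithful i.i.d. states and constant-depth circuits with faithful inputs and depolarizing noise. Further examples are Markov chains with positive transitions, the Ising model above its critical temperature [11], and hidden versions of these with faithful quantum outputs.

## III. Second order asymptotics

The following is the main result.

**Theorem 1.** Let $d\le2$. Let $\rho$ and $\sigma$ be factorizing, and let $\rho$ be finitary. Then $V_L/N$ converges to a finite limit, and for every $0<\epsilon<1$,
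$$
B_L(\epsilon)=D_L+\sqrt{V_L}\,\Phi^{-1}(\epsilon)+o(\sqrt N).\tag{3}
$$

The alternative may be critical or nonergodic. We center at $D_L$ because, for $d=2$, its boundary term can itself be of order $\sqrt N$.

The restriction on the dimension cannot be removed.

**Theorem 2.** For every $d\ge3$, there are classical sources $\rho$ and $\sigma$ with the following properties. Both are factorizing and finitary, $\rho$ is i.i.d., and $\sigma$ is finitely dependent. However, no sequences $a_L,b_L$ satisfy
$$
B_L(\epsilon)=a_L+b_L\Phi^{-1}(\epsilon)+o(\sqrt N)\qquad\text{for all }0<\epsilon<1.
$$

## IV. Relation to source coding and intrinsic randomness

Let each site consist of a classical symbol $U$ and quantum side information $E$. Suppose that $d\le2$ and that the joint source $\rho$ is factorizing and finitary. The product $\sigma$ of the uniform source on $U$ and the marginal on $E$ is factorizing, so Theorem 1 applies to this pair.

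Let $M_L(\epsilon)$ be the smallest size of a code for $U_\Lambda$ with error at most $\epsilon$, when the decoder holds $E_\Lambda$. For $0<\eta<\epsilon$, the one-shot bounds of [3] give
$$
N\log|U|-B_L(\epsilon)\le\log M_L(\epsilon)\le N\log|U|-B_L(\epsilon-\eta)+C(\epsilon,\eta).
$$

**Corollary 1.** Under these assumptions,
$$
\log M_L(\epsilon)=H(U_\Lambda|E_\Lambda)-\sqrt{V_L}\,\Phi^{-1}(\epsilon)+o(\sqrt N).
$$

When $E$ is trivial, we can also insert the Gaussian limit of $X_L$, proved below, into Han's bounds [1, Lemmas 3 and 4]. The intrinsic randomness at variational distance $\epsilon$ is then $H(U_\Lambda)+\sqrt{V_L}\,\Phi^{-1}(\epsilon)+o(\sqrt N)$. Hence, if $\lim V_L/N>0$, the trade-off of [1] holds for these sources: the decoding error and the distance of the compressed data from uniform have asymptotic sum at least one.

## V. Spin chain case

On a chain, the finitary assumption is unnecessary. Put
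$$
v_L^2=L+\operatorname{Var}_\rho K^\rho_\Lambda+\operatorname{Var}_\rho K^\sigma_\Lambda .
$$
Let $b(g)$ be the supremum of $\|\rho_{I\cup J}-\rho_I\otimes\rho_J\|_1$ over intervals separated by at least $g$ sites.

**Theorem 3.** For $d=1$ and any two factorizing sources,
$$
B_L(\epsilon)=D_L+\sqrt{V_L}\,\Phi^{-1}(\epsilon)+o(v_L).
$$
If $b(g)$ decays exponentially, as it does for primitive finitely correlated states, then $v_L=O(\sqrt L)$.

## VI. Proof of theorems

### A. Proof of Theorem 1

We work on the input system. An *observable* is a bounded operator-valued function $a(\zeta)$, so its operator norm $\|a\|$ is a random variable. Put
$$
\omega(a)=\mathbb E\,\tau^{\otimes\mathbb Z^d}(a),\quad \bar a=a-\omega(a),\quad \langle a,b\rangle=\omega(a^*b),\quad [a]_p=(\mathbb E\|a\|^p)^{1/p}.
$$
The norm of this inner product satisfies $\|a\|_\omega\le[a]_2$.

Let $E_A$ average over the classical and quantum inputs in $A$. These maps are commuting orthogonal projections, and $\|E_Aa\|\le E_A\|a\|$. For finite $S$, the Hoeffding components $a_S=\prod_{x\in S}(1-E_x)E_{S^c}a$ are orthogonal and sum to $a$ (cf. [12]). Therefore
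$$
\|\bar a\|_\omega^2\le\sum_S|S|\,\|a_S\|_\omega^2=\sum_x\|(1-E_x)a\|_\omega^2.\tag{4}
$$
The projection $G_Q=(1-E_Q)(1-E_{Q^c})$ retains the sets $S$ that meet both $Q$ and $Q^c$.

Consider a sequence of self-adjoint observables $K$, attached to cubes $\Lambda$ of side $L\to\infty$. We call it *tame* if there is $\kappa$ such that, for every site $x$ and every cube $Q$ of side $\ell$,
$$
[(1-E_x)K]_4\le\kappa e^{-\operatorname{dist}(x,\Lambda)/\kappa},\tag{T1}
$$
$$
\mathbb E\big(\|G_QK\|-\kappa\sqrt{|Q|}\big)_+^2\le\kappa|Q|/\ell.\tag{T2}
$$
By (T1), the sum $\sum_x[(1-E_x)K]_2^2$ is $O(N)$, and its part over $x\notin\Lambda$ is $O(N/L)$. Telescoping gives $[(1-E_Q)K]_4\le\kappa|Q|$.

**Lemma 2.** If $d\le2$ and $\sigma$ is factorizing, then $K=\pi_\zeta(K^\sigma_\Lambda)$ is tame.

*Proof.* Let $\Gamma=\{y\in\Lambda:x\in B(y,R_y)\}$. The observable $\pi_\zeta(K^\sigma_{\Lambda\setminus\Gamma})$ does not involve the input at $x$. By (2), it is within $C|\Gamma|$ of $K$. Since
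$$
(\mathbb E|\Gamma|^4)^{1/4}\le\sum_{y\in\Lambda}\mathbb P\{R_y\ge|x-y|\}^{1/4},
$$
we obtain (T1).

For (T2), let $\Gamma$ instead consist of the $y\in\Lambda$ for which $B(y,R_y)$ meets both $Q$ and $Q^c$. Since $\Lambda\cap Q$ is a box, (2) gives
$$
K=\pi_\zeta(K^\sigma_{(\Lambda\cap Q)\setminus\Gamma})+\pi_\zeta(K^\sigma_{(\Lambda\setminus Q)\setminus\Gamma})+e,\qquad\|e\|\le C(\ell^{d-1}+|\Gamma|).\tag{5}
$$
The first term involves only inputs in $Q$, and the second only inputs in $Q^c$. Hence
$$
\|G_QK\|\le C(1+E_Q)(1+E_{Q^c})(\ell^{d-1}+|\Gamma|).
$$
Let $r_y$ be the distance from $y$ to the other side of $\partial Q$. The event $y\in\Gamma$ has probability at most $Ce^{-cr_y}$, and it is independent of $z\in\Gamma$ when $|y-z|>r_y+r_z$. Thus the mean and the variance of $|\Gamma|$ are both at most $C\sum_y r_y^de^{-cr_y}\le C\ell^{d-1}$. This proves (T2), because $\ell^{d-1}\le\sqrt{|Q|}$ for $d\le2$. ∎

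Partition $\mathbb Z^d$ into cubes of side $\ell$, starting from a corner of $\Lambda$. Let $\mathcal Q_\ell$ be the set of these cubes that lie in $\Lambda$, and define
$$
F^\ell=\sum_{Q\in\mathcal Q_\ell}F_Q,\qquad F_Q=E_{Q^c}\bar K.
$$
The terms involve disjoint inputs, and $[F_Q]_4\le\kappa|Q|$.

**Lemma 3.** Let $K$ be tame and $\eta>0$. There is $\ell_*$ such that, for every multiple $\ell$ of $\ell_*$,
$$
\limsup_{L\to\infty}N^{-1}\|\bar K-F^\ell\|_\omega^2\le\eta.\tag{6}
$$

*Proof.* We first record an elementary fact. Let $Y=\sum Y_q$ be a sum of independent centered real variables, and let $w=\sum\mathbb E|Y_q|^3$. For each $\delta>0$,
$$
\mathbb EY^2\le\delta+C_\delta\big(w+\mathbb E(|Y|-1)_+^2\big).\tag{7}
$$
Indeed, suppose that $v=\mathbb EY^2>\delta$, and put $2p=1-\Phi(1+\delta^{-1/2})$. If $w\le p\delta^{3/2}$, the Berry–Esseen theorem gives $\mathbb P\{Y>1+\sqrt v\}\ge p$, so $\mathbb E(|Y|-1)_+^2\ge pv$. If $w>p\delta^{3/2}$, use $v\le2+2\mathbb E(|Y|-1)_+^2$.

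*Classical inputs.* Fix a large integer $M$, and put $\ell_1=1$, $\ell_{j+1}=M\ell_j^4$ and $\ell_*=\ell_{M+1}$. Let $n_j(S)$ count the cubes of the $\ell_j$-partition that meet $S$. The sum $\sum_Sn_j(S)\|K_S\|_\omega^2$ decreases in $j$ and is at most $CN$ by (4). Hence some $j\le M$, possibly depending on $L$, satisfies
$$
\sum_S\big(n_j(S)-n_{j+1}(S)\big)\|K_S\|_\omega^2\le CN/M.
$$
For $Q\in\mathcal Q_{\ell_{j+1}}$, let $q$ run over its subcubes of side $\ell_j$. Write
$$
G_QK=\sum_qY_q+Z_Q,\qquad Y_q=(1-E_q)E_{Q\setminus q}(1-E_{Q^c})K.
$$
Every set $S$ occurring in $Z_Q$ meets at least two subcubes of $Q$. Therefore $\sum_Q\|Z_Q\|_\omega^2\le CN/M$.

Conditionally on the inputs outside $Q$, the $Y_q$ are independent and centered. Moreover, $[Y_q]_3\le2\kappa|q|$. Apply (7) conditionally to the variables $Y_q/(\kappa\sqrt{|Q|})$, and then average. The mean of $w$ is at most $8|q|^2/\sqrt{|Q|}\le8M^{-1/2}$. By (T2) and $\ell_{j+1}\ge M$, we obtain
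$$
\Big\|\sum_qY_q\Big\|_\omega^2\le\kappa^2|Q|\big(\delta+8C_\delta M^{-1/2}\big)+2C_\delta\big(\kappa|Q|/M+\|Z_Q\|_\omega^2\big).
$$
Choose $\delta$ small and then $M$ large. Summing over $Q$ gives $\sum_Q\|G_QK\|_\omega^2\le\eta N$.

Now $\bar K-F^\ell$ consists of the components $K_S$ with $S$ contained in no cube of $\mathcal Q_\ell$. By (T1), the sets with a point outside $\bigcup\mathcal Q_\ell$ contribute $O(\ell N/L)$ to the squared norm. Every other such set occurs in some $G_QK$ above, because $\ell_{j+1}$ divides $\ell$. This proves (6).

*Quantum inputs.* Since $\tau$ is faithful, it is a mixture, with positive weights, of finitely many states $\tau_\alpha$ that span the dual of the single-site algebra. Draw i.i.d. labels $\alpha_x$ with these weights, and define the classical symbol
$$
k(\zeta,\alpha)=\Big(\bigotimes_x\tau_{\alpha_x}\Big)(K(\zeta)).
$$
Taking the symbol commutes with every $E_A$ and does not increase $\|\cdot\|$. Hence $k$ is tame, and $k_S$ is the symbol of $K_S$.

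The single-site symbol map is injective, so it has a smallest singular value $c\in(0,1]$. Tensorization gives $\|k_S\|_\omega\ge c^{|S|}\|K_S\|_\omega$. Let $f^\ell$ be the symbol of $F^\ell$. Using (4) for the sets with $|S|>m$, we find
$$
\|\bar K-F^\ell\|_\omega^2\le CN/m+c^{-2m}\|\bar k-f^\ell\|_\omega^2.
$$
Choose $m$ large and apply the classical case. ∎

For noncommuting operators, (6) does not by itself control the exponentials. The next lemma supplies this step.

**Lemma 4.** Assume (T1), $\omega(K)=0$ and (6). For fixed $s$ and $t=s/\sqrt N$,
$$
\limsup_{L\to\infty}\|e^{itK}-e^{itF^\ell}\|_\omega\le\psi_s(\eta),
$$
where $\psi_s$ does not depend on $\ell$, and $\psi_s(\eta)\to0$ as $\eta\to0$.

*Proof.* Write $F=F^\ell$, $R=K-F$, $U=e^{iuK}$ and $W=e^{iuF}$, where $|u|\le|t|$. Let $P$ be the spectral projection of $|R|$ above $\eta^{1/4}\sqrt N$. Then $\omega(P)\le2\sqrt\eta$ for large $L$, and
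$$
\Big|\frac d{du}\langle W,U\rangle\Big|=|\langle RW,U\rangle|\le\eta^{1/4}\sqrt N+\|RW\|_\omega\|PU\|_\omega.\tag{8}
$$

First, we bound $\|PU\|_\omega$. For fixed $\zeta$, the operators $U$ and $P$ act on finitely many sites. Let $\hat\tau$ be the product density on these sites. The map $\delta_x=[\log\tau_x,\cdot\,]$ is bounded for $\|\cdot\|_\omega$, and $E_x\delta_x=\delta_xE_x=0$. Therefore the relative entropy satisfies
$$
\mathbb E\,D(U\hat\tau U^*\|\hat\tau)=-\sum_x\langle U,\delta_xU\rangle\le C\sum_x\|(1-E_x)U\|_\omega^2\le Cs^2.
$$
In the last step, we used $\|U-e^{iuE_xK}\|\le|u|\,\|(1-E_x)K\|$. Data processing under the measurement $\{P,1-P\}$ now gives, for small $\eta$,
$$
\|PU\|_\omega^2=\omega(U^*PU)\le\frac{Cs^2+\log2}{\log(1/(2\sqrt\eta))}.\tag{9}
$$

Next, put $K_u=W^*KW$. Then $\|RW\|_\omega\le\|K_u\|_\omega+\|F\|_\omega$, and $\|F\|_\omega\le\|K\|_\omega\le C\sqrt N$. Let $x\in Q\in\mathcal Q_\ell$. Since $F_Q$ commutes with $E_QK$,
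$$
\|e^{-iuF_Q}Ke^{iuF_Q}-K\|\le2|u|\,\|F_Q\|\,\|(1-E_Q)K\|.
$$
The other factors of $W$ do not involve $x$. Hence
$$
\|(1-E_x)K_u\|_\omega\le[(1-E_x)K]_2+2|u|\kappa^2|Q|^2.
$$
For $x\notin\bigcup\mathcal Q_\ell$, the last term is absent. By (4), $\|\bar K_u\|_\omega^2\le CN$ for large $L$, with $C$ independent of $\ell$. Also,
$$
\Big|\frac d{du}\omega(K_u)\Big|=|\omega([K_u,F])|\le2\|\bar K_u\|_\omega\|F\|_\omega\le CN.
$$
Thus $\|RW\|_\omega\le C(1+|s|)\sqrt N$. Insert this bound and (9) into (8), and integrate from $0$ to $t$. The claim follows from $\|U-W\|_\omega^2=2\operatorname{Re}(1-\langle W,U\rangle)$. ∎

**Lemma 5.** Let $K$ and $K'$ be tame and centered, and let $t=s/\sqrt N$. Then
$$
\omega(e^{itK}e^{-itK'})-\exp\Big(-\frac{t^2}2\big(\|K\|_\omega^2+\|K'\|_\omega^2-2\langle K,K'\rangle\big)\Big)\to0.
$$

*Proof.* Choose $\ell$ so that (6) holds for both sequences. Replace $K$ and $K'$ by their block sums. By Lemma 4 and (6), this changes both terms by amounts whose upper limits vanish with $\eta$. For the block sums, the first term is
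$$
\prod_Q\Big(1-\frac{t^2}2\big(\|F_Q\|_\omega^2+\|F'_Q\|_\omega^2-2\langle F_Q,F'_Q\rangle\big)+O_\ell(|t|^3)\Big).
$$
Since $N|t|^3\to0$, this differs from the second term by $o(1)$. ∎

*Proof of (3).* Apply Lemma 5 to the centered versions of $\pi_\zeta(K^\sigma_\Lambda)$ and $\pi_\zeta(K^\rho_\Lambda)$. Their inner product is real, because $K^\rho_\Lambda$ commutes with $\rho_\Lambda$. By (1),
$$
\mathbb Ee^{is(X_L-D_L)/\sqrt N}-e^{-s^2V_L/(2N)}\to0.
$$
By (4), $V_L/N$ is bounded. Lemma 1, applied along the subsequences on which $V_L/N$ converges, gives (3).

*Convergence of the variance.* Put $H_A=\pi_\zeta(K^\sigma_A-K^\rho_A)$. For $Q\in\mathcal Q_\ell$, let $Y=E_{Q^c}(\bar H_\Lambda-\bar H_Q)$. We claim that $\|Y\|_\omega^2=o(\ell^d)$ as $\ell\to\infty$, uniformly in $L$ and $Q$.

By Lemma 2 and Jensen's inequality, any sequence of such $Y$ with $\ell\to\infty$ is tame for the cubes $Q$. By Lemma 5 with $K'=0$, the law of $Y/\sqrt{|Q|}$ is asymptotically normal with variance $\|Y\|_\omega^2/|Q|$. On the other hand, as in (5), $H_\Lambda-H_Q$ is within $C(\ell^{d-1}+|\Gamma|)$ of an observable on $Q^c$. Hence $\|Y\|\le C\sqrt{|Q|}$ with probability tending to one. A normal law with bounded support has variance zero, which proves the claim.

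By (T1), $\|H_Q-E_{Q^c}H_Q\|_\omega^2=O(\ell^{d-1})$. Thus $\|E_{Q^c}\bar H_\Lambda\|_\omega^2=V_\ell+o(\ell^d)$. Sum over $Q$ and apply Lemma 3 to $H_\Lambda$. Every limit point of $V_L/N$ is then within $\eta+o_\ell(1)$ of $V_\ell/\ell^d$. Letting $\ell\to\infty$ through multiples of $\ell_*$, and then $\eta\to0$, shows that the limit point is unique. ∎

### B. Proof of Theorem 2

We choose the sources so that the likelihood is the partition function of a random field Ising model with two competing phases. A non-Gaussian free energy in this situation was predicted in [13].

*Construction.* The symbol at $x$ consists of signs $h_x$ and $u_x$, and signs $J_e$ on the $d$ edges leaving $x$ in the positive directions. The parameters $\theta,\beta,p,a$ below will be chosen in the proof.

Under $\sigma$, draw hidden i.i.d. uniform signs $s_x$. Given these, all observed signs are independent, $u_x$ is uniform, and
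$$
\mathbb P(h_x|s)\propto e^{\theta h_xs_x},\qquad\mathbb P(J_{xy}|s)\propto e^{\beta J_{xy}s_xs_y}.
$$
Under $\rho$, the sites are independent, $h_x$ is uniform, and each $J_e$ independently equals $-1$ with probability $p>0$. If $h_x=1$, then $u_x$ is uniform. If $h_x=-1$, then $u_x=1$ with probability $a\in(0,1/2)$. Both sources are finitary and factorizing. Below, $\mathbb E$ refers to $\rho$.

Each hidden spin outside $\Lambda$ is adjacent to at most one site of $\Lambda$, so summing over it gives a constant. Thus $\log\sigma_\Lambda=F+\text{const}$, where
$$
F(h,J)=\log\sum_{s\in\{\pm1\}^\Lambda}\exp\Big(\beta\sum_{xy\subset\Lambda}J_{xy}s_xs_y+\theta\sum_xh_xs_x\Big).
$$
Let $\langle\cdot\rangle$ denote the corresponding Gibbs average. Note that $F(-h,J)=F(h,J)$.

**Lemma 6.** If $\theta$ and $p$ are small and $\beta$ is large, then $\mathbb E\langle1\{s_x\ne s_y\}\rangle\le1/10$ for all $L$ and all $x,y\in\Lambda$.

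*Proof.* We adapt the Peierls argument of Ding and Zhuang [14] to a free boundary. Let $\mathfrak A_x$ be the family of finite connected sets containing $x$ whose complement in $\mathbb Z^d$ is connected. Let $h^A$ be $h$ with its signs reversed on $A$, and put $\Delta_A=F(h^A,J)-F(h,J)$. We use two known facts.

* At most $e^{Cn}$ sets in $\mathfrak A_x$ have $|\partial A|=n$.
* Let $d\ge3$, and suppose that, conditionally on the fields outside $A\cup A'$,
$$
\mathbb P\{|\Delta_A-\Delta_{A'}|\ge z\}\le2\exp\big(-z^2/(8\theta^2|A\triangle A'|)\big)
$$
for all $A,A'$ and $z>0$. Then, for small $\theta$, the probability that $\Delta_A>|\partial A|$ for some $A\in\mathfrak A_x$ is at most $e^{-c/\theta^2}$. This is the estimate of Fisher, Fröhlich and Spencer [15], in the form used in [14, Section 3.2].

The hypothesis of the second fact holds for each fixed $J$. Indeed, as a function of the fields on $A\triangle A'$, the difference $\Delta_A-\Delta_{A'}$ is odd, and one field changes it by at most $4\theta$. McDiarmid's inequality gives the bound.

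Let $\partial_\Lambda A$ be the set of edges of $\partial A$ inside $\Lambda$. If $A\subset\Lambda$ and $|A|\le N/2$, then
$$
|\partial A|\le(4d+3)|\partial_\Lambda A|.\tag{10}
$$
To see this, join each point of $A$ to each point of $\Lambda\setminus A$ by a coordinate path. Each edge is used at most $L^{d+1}$ times, so $|A|\le2L|\partial_\Lambda A|$. An axis-parallel line of $\Lambda$ that meets $A$ contributes at most two outer edges to $\partial A$. It either contains an edge of $\partial_\Lambda A$ or lies in $A$, and at most $d|A|/L$ lines lie in $A$. This proves (10).

Suppose that $s_x\ne s_y$. Remove the equal-spin component of $x$ from $\Lambda$, and take the component of $y$ in the remainder. This set and its complement in $\Lambda$ are connected, and all edges between them join opposite spins. If one of the two avoids the boundary of $\Lambda$, call it $A$. Otherwise, let $A$ be the smaller one. In both cases, $A\in\mathfrak A_x\cup\mathfrak A_y$ and (10) holds.

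Reversing both the spins and the fields on $A$ gives
$$
\langle1\{\text{all edges of }\partial_\Lambda A\text{ disagree}\}\rangle\le\exp\Big(\Delta_A-2\beta\sum_{e\in\partial_\Lambda A}J_e\Big).
$$
The probability that at least a quarter of $m$ given edges are negative is at most $2^mp^{m/4}$. Hence, for small $\theta$ and $p$, with probability at least $19/20$ all the sets $A$ above satisfy $\Delta_A\le|\partial A|$ and $\sum_{e\in\partial_\Lambda A}J_e\ge|\partial_\Lambda A|/2$. On this event,
$$
\langle1\{s_x\ne s_y\}\rangle\le2\sum_{n\ge1}e^{(C+1-\beta/(4d+3))n},
$$
which is at most $1/20$ for large $\beta$. ∎

*Response to a small bias.* Fix $\theta,p,\beta$ as in Lemma 6, and let $m$ be the fraction of negative spins. Averaging the lemma over $x,y$ gives $\mathbb E\langle2m(1-m)\rangle\le1/10$. With the symmetry $(h,s)\mapsto(-h,-s)$, this implies $\mathbb E\langle1\{m\le1/8\}\rangle\ge1/4$.

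Define $F_+$ and $\langle\cdot\rangle_+$ by restricting the sum to $m\le1/8$. Then $F-F_+\le\log8$ with probability at least $1/8$. Since $\operatorname{Var}(F-F_+)\le CN$ by bounded differences, $\mathbb EF_+\ge\mathbb EF-C\sqrt N$.

Obtain $h'$ from $h$ by changing each $-1$ to $1$ independently with probability $t/\sqrt N$. By Jensen's inequality,
$$
F(h',J)\ge F_+(h',J)\ge F_+(h,J)+2\theta\sum_{x:\,h'_x\ne h_x}\langle s_x\rangle_+.
$$
On $\{m\le1/8\}$, we have $\sum_{x:h_x=-1}s_x\ge\#\{x:h_x=-1\}-N/4$. Therefore
$$
\mathbb EF(h',J)-\mathbb EF(h,J)\ge(\theta t/2-C)\sqrt N,\tag{11}
$$
where $C$ does not depend on $t$.

*The limit law.* Let $Y=F-\sum_e\log\rho(J_e)$, summed over the observed edges. By bounded differences, the pair $N^{-1/2}(Y-\mathbb EY,\sum_xh_x)$ has uniformly sub-Gaussian tails. Along a subsequence, it converges in law to a pair $(Z,\xi)$, which does not depend on $a$. By symmetry, $\mathbb EZ\xi=0$.

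The density of $h'$ relative to $h$ is $\prod_x(1+th_x/\sqrt N)$. It is bounded in $L^4$ and converges, jointly with the pair, to $e^{t\xi-t^2/2}$. Thus (11) gives $\mathbb EZe^{t\xi}>0$ for large $t$. The variables $Z$ and $\xi$ are uncorrelated but dependent, so they are not jointly Gaussian. Some joint cumulant of order at least three is therefore nonzero. The cumulants of $Z+c\xi$ are polynomials in $c$, so $Z+c\xi$ is Gaussian for at most finitely many $c$.

Finally,
$$
X_L=\text{const}-Y+\sum_x\log\big(2\rho(u_x|h_x)\big).
$$
Given $h$, the last sum has mean $c\sum_x(1-h_x)$, where $2c=\log2+a\log a+(1-a)\log(1-a)$. Its conditionally centered part, divided by $\sqrt N$, converges to a Gaussian variable $Z'$ independent of $(Z,\xi)$. Hence $(X_L-D_L)/\sqrt N$ converges along the subsequence to $Z'-(Z+c\xi)$.

Choose $a$ so that $c$ is not exceptional. The limit then has a nonzero cumulant of order at least three, so its quantile function is not affine in $\Phi^{-1}$. Lemma 1 completes the proof. ∎

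### C. Proof of Theorem 3

Put $\lambda=e^{2c_0}$, where $c_0$ is a factorization constant of both sources. In this subsection, bars denote centering in the state $\rho$.

*Mixing.* We first show that $b(g)\to0$. Let $\rho_-$ and $\rho_+$ be the restrictions of $\rho$ to the two half-chains. Let $z$ be a projection in the algebra at infinity of $\rho_+$. The lower factorization bound and Kaplansky's density theorem give $\rho_+(az)\ge\lambda^{-1}\rho_+(a)\rho_+(z)$, first for local $a\ge0$ and then for $a=1-z$. Since $z$ is central, it equals $0$ or $1$.

Triviality of the algebra at infinity is equivalent to the following property [16, Theorem 2.6.5]. For each local $a$, the functional $\rho_+(a\,\cdot)-\rho_+(a)\rho_+$, restricted to the sites beyond $g$, tends to zero in norm.

Since $\rho\le\lambda\,\rho_-\otimes\rho_+$, the state $\rho$ is a vector state in the GNS representation of $\rho_-\otimes\rho_+$. It is therefore a norm limit of states $(\rho_-\otimes\rho_+)(e^*\cdot e)$ with $e$ local. Write $e$ as a finite sum of products. By the above property, each such state, restricted to $(-\infty,0]\cup(g,\infty)$, approaches a product state in norm. Hence $b(g)\to0$.

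*Variances.* Inside an interval of length $L$, take $k$ intervals of length $m=\lfloor L/k\rfloor-g$, separated by at least $g$ sites. Let $K$ be $K^\rho$, $K^\sigma$ or their difference. Let $a_L$ be the variance of $K_\Lambda$, and let $F$ be the sum of the $k$ centered block operators. By (2),
$$
\|\bar K_\Lambda-F\|\le Ck(g+1).\tag{12}
$$
Two terms of $F$ commute. Their joint law has density at most $\lambda$ with respect to the product law, and $L^1$ distance at most $b(g)$ from it. By the Cauchy–Schwarz inequality, their covariance is at most $a_m\sqrt{\lambda b(g)}$ in absolute value. Consequently,
$$
\big|\sqrt{a_L}-\sqrt{ka_m}\big|\le k\sqrt{\lambda b(g)}\sqrt{ka_m}+Ck(g+1).\tag{13}
$$
For fixed $k$, let $L\to\infty$ and then $g\to\infty$. We obtain
$$
kv_m^2/v_L^2\to1,\qquad(V_L-kV_m)/v_L^2\to0.\tag{14}
$$
If $b$ decays exponentially, iterating (13) with $k=2$ and $g=\lceil\log^2L\rceil$ gives $a_L=O(L)$.

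*Fourth moments.* We use a doubling argument in the manner of Ibragimov [17]. Let $K$ be $K^\rho$ or $K^\sigma$, and put $w_L=\rho(\bar K_\Lambda^4)$. Take $k=2$, and fix $g$ so that $v_L^2\ge1.9\,v_m^2$ for large $L$.

Factorization gives $e^{\pm\bar K_\Lambda}\le Ce^{\pm F}$. By the three-lines theorem, $e^{z\bar K_\Lambda}e^{-zF}$ is bounded on $|\operatorname{Re}z|\le1/2$, uniformly in $L$. So is its second derivative at zero, which is $\bar K_\Lambda^2-2\bar K_\Lambda F+F^2$. Thus
$$
\bar K_\Lambda^2=F^2+2(\bar K_\Lambda-F)F+O(1),
$$
and (12) gives $\sqrt{w_L}\le\sqrt{\rho(F^4)}+Cv_m$. The density bound above yields
$$
\rho(F^4)\le2w_m+\lambda\big(8w_m^{3/4}a_m^{1/2}+6a_m^2\big).
$$
Hence $w_L\le3w_m+Cv_m^4$. Since $1.9^2>3$, it follows that $w_L=O(v_L^4)$.

The variable $X_m-D_m$ is a difference of two variables distributed as $\bar K^\sigma$ and $\bar K^\rho$ on $m$ sites. Therefore $\mathbb E|X_m-D_m|^3=O(v_m^3)$.

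*The limit law.* Let $\varphi_L(t)=\mathbb Ee^{it(X_L-D_L)}$ and $t=s/v_L$. By (1), (12) and the definition of $b$,
$$
|\varphi_L(t)-\varphi_m(t)^k|\le Ck(g+1)|t|+kb(g).
$$
Moreover, $\varphi_m(t)=1-t^2V_m/2+O(|t|^3v_m^3)$. Let $L\to\infty$ and then $g\to\infty$. By (14),
$$
\limsup_{L\to\infty}\big|\varphi_L(t)-e^{-t^2V_L/2}\big|\le C_sk^{-1/2}.
$$
Since $k$ is arbitrary, Lemma 1 proves the theorem. ∎

## VII. Concluding remarks and Future study

We proved the Gaussian second order expansion for factorizing sources on the chain, and on the plane when the null hypothesis is finitary. We also showed that it fails from dimension three onward.

Several questions remain. Our remainder has no explicit rate, so the third order is not determined. On the plane, some condition on the null hypothesis is necessary, because a mixture of two Ising phases is factorizing. We do not know whether a mixing condition can replace the finitary one, and Lemmas 3 and 4 both use the faithfulness of the quantum inputs. Finally, the limit laws that can occur for $d\ge3$ are not classified here.

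## Appendix

*Proof of Lemma 1.* We omit $\Lambda$ and $L$. For each real $\gamma$, Li [2] constructs a test with $\operatorname{Tr}\sigma T\le e^{-\gamma}$ and $\operatorname{Tr}\rho(1-T)\le\mathbb P\{X\le\gamma\}$. Taking $\gamma=D+bv$ with $b<G^{-1}(\epsilon)$ proves the lower bound.

For the upper bound, let $\hat X(a)=a\log\rho-(\log\sigma)a$. This map is self-adjoint for the Hilbert–Schmidt inner product, and its spectral measure in $\rho^{1/2}$ is the law of $X$. With $f(u)=(1+e^{u-\gamma})^{-1}$,
$$
f(\hat X)\rho^{1/2}=\tfrac12e^{\gamma/2}\sigma^{1/2}M,\qquad M=\operatorname{sech}\big((\hat X-\gamma)/2\big)(1).
$$
Since $\operatorname{sech}$ is a characteristic function, $M$ is an average of the unitaries $e^{-it\gamma}\sigma^{-it}\rho^{it}$. Thus $\|M\|\le1$. Split $\rho^{1/2}$ according to $f$ and $1-f$. Every test then satisfies
$$
\sqrt{\operatorname{Tr}\rho T}\le\sqrt{\mathbb E(1+e^{\gamma-X})^{-2}}+\tfrac12\sqrt{e^\gamma\operatorname{Tr}\sigma T}.
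$$
For $\gamma=D+bv$ with $b>G^{-1}(\epsilon)$, the expectation has upper limit less than $1-\epsilon$. Hence $B(\epsilon)\le\gamma+O(1)$. ∎

## References

[1] M. Hayashi, "Second order asymptotics in fixed-length source coding and intrinsic randomness," *IEEE Trans. Inf. Theory* 54 (2008).

[2] K. Li, "Second-order asymptotics for quantum hypothesis testing," *Ann. Statist.* 42 (2014).

[3] M. Tomamichel and M. Hayashi, "A hierarchy of information quantities for finite block length analysis of quantum tasks," *IEEE Trans. Inf. Theory* 59 (2013).

[4] N. Datta, Y. Pautrat and C. Rouzé, "Second-order asymptotics for quantum hypothesis testing in settings beyond i.i.d. – quantum lattice systems and more," arXiv:1510.04682.

[5] F. Hiai, M. Mosonyi and T. Ogawa, "Error exponents in hypothesis testing for correlated states on a spin chain," arXiv:0707.2020.

[6] C. Rouzé and N. Datta, "Finite blocklength and moderate deviation analysis of hypothesis testing of correlated quantum states and application to classical-quantum channels with memory," arXiv:1612.01464.

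[7] Y. Imry and S.-K. Ma, "Random-field instability of the ordered state of continuous symmetry," *Phys. Rev. Lett.* 35 (1975).

[8] M. Aizenman and J. Wehr, "Rounding effects of quenched randomness on first-order phase transitions," *Commun. Math. Phys.* 130 (1990).

[9] S. Chatterjee, "Central limit theorem for the free energy of the random field Ising model," arXiv:1710.09013.

[10] M. Nussbaum and A. Szkoła, "The Chernoff lower bound for symmetric quantum hypothesis testing," *Ann. Statist.* 37 (2009).

[11] J. van den Berg and J. E. Steif, "On the existence and nonexistence of finitary codings for a class of random fields," *Ann. Probab.* 27 (1999).

[12] M. Guţă and C. Butucea, "Quantum U-statistics," arXiv:1004.2452.

[13] C. Lucibello, F. Morone, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, "Anomalous finite size corrections in random field models," arXiv:1406.6577.

[14] J. Ding and Z. Zhuang, "Long range order for random field Ising and Potts models," *Comm. Pure Appl. Math.* 77 (2024), arXiv:2110.04531.

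[15] D. S. Fisher, J. Fröhlich and T. Spencer, "The Ising model in a random magnetic field," *J. Stat. Phys.* 34 (1984).

[16] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1*, 2nd ed., Springer, 1987.

[17] I. A. Ibragimov, "Some limit theorems for stationary processes," *Theory Probab. Appl.* 7 (1962).
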